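\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\begin{frontmatter}

\title{Asymptotically exact constants in the Berry--Esseen bounds for martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For martingales whose differences have conditional moments of order $2+\rho$, the order of the Berry--Esseen bound is known from the work of Bolthausen \cite{B82}, Renz \cite{R96}, El Machkouri and Ouchti \cite{EO07} and Fan \cite{F19}. We determine the largest possible error itself, up to a remainder of smaller order, for every $\rho>0$. For example, if the differences are bounded by $\epsilon$ and the conditional variance is within $\delta^2$ of one, the largest Kolmogorov distance is asymptotic to $\frac{2}{3\pi\sqrt e}\,\epsilon|\log\epsilon|+\frac{\sqrt2}{\pi}\,\delta$. The estimates hold pointwise and give nonuniform bounds of Bikelis type. They follow from one formula, which applies to an arbitrary set of conditional laws and needs only second moments.
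\end{abstract}

\begin{keyword}
Martingales, Central limit theorem, Berry--Esseen bounds, Exact constants, Nonuniform bounds
\MSC Primary 60G42; 60F05; Secondary 60E15
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $(\xi_i,\F_i)_{i=1,\dots,n}$ be square integrable martingale differences on a probability space $(\Omega,\F,\Pb)$, with $\F_0$ trivial. For $0\le k\le n$ put
\[
X_k=\sum_{i=1}^k\xi_i,\qquad \langle X\rangle_k=\sum_{i=1}^k\E[\xi_i^2|\F_{i-1}].
\]
Write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and let
\[
D(X_n)=\sup_{u\in\mathbf R}\big|\Pb(X_n\le u)-\Phi(u)\big|.
\]
This distance is small when $\langle X\rangle_n$ is close to $1$ and a Lindeberg condition holds; see Hall and Heyde \cite{HH80}. We ask how large it can be under given assumptions on the conditional laws of the $\xi_i$.

Bolthausen \cite{B82} proved that $D(X_n)\le c\,\epsilon^3n\log n$ if $|\xi_i|\le\epsilon$ and $\langle X\rangle_n=1$. He also showed that the order $n^{-1/2}\log n$ is attained when $\epsilon$ is of order $n^{-1/2}$. Renz \cite{R96} found the exact orders under bounded conditional moments of order $2+\rho$, when all conditional variances equal $1/n$. After further work of El Machkouri and Ouchti \cite{EO07}, Fan \cite{F19} proved the following. If
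\begin{equation}\label{hyp}
\E[|\xi_i|^{2+\rho}|\F_{i-1}]\le\epsilon^\rho\,\E[\xi_i^2|\F_{i-1}]\quad\text{and}\quad|\langle X\rangle_n-1|\le\delta^2\quad\text{a.s.},
\end{equation}
then
\begin{equation}\label{fan}
D(X_n)\le c_\rho(\hat\epsilon+\delta),\qquad
\hat\epsilon=\begin{cases}\epsilon^\rho,&\rho\in(0,1),\\ \epsilon|\log\epsilon|,&\rho\ge1,\end{cases}
\end{equation}
and the order $\hat\epsilon$ cannot be lowered. Without the second condition in (\ref{hyp}), he obtained for $p\ge1$
\begin{equation}\label{fan2}
D(X_n)\le c_{p,\rho}\Big(\hat\epsilon+\big(\E[|\langle X\rangle_n-1|^p]+\E[\max_i|\xi_i|^{2p}]\big)^{1/(2p+1)}\Big),
\end{equation}
which refines bounds of Haeusler \cite{H88} and Mourrat \cite{M13}.

Later, Wu, Ma, Sang and Fan \cite{WMSF} removed the logarithm from (\ref{fan}) when $\rho>1$ and the conditional third moments vanish. Dedecker, Merlev\`ede and Rio \cite{DMR} and Fan and Su \cite{FS} gave bounds in terms of truncated moments, when the individual conditional variances are close to their means. Multivariate bounds are due to Fang, Koike and Su \cite{FKS}, Wu, Le, Kuchibhotla and Rinaldo \cite{WLKR} and Su and Sun \cite{SS}. Nonuniform bounds were obtained by Haeusler and Joos \cite{HJ88} under unconditional moments, with the slower rates of \cite{H88}, and by Fan, Grama and Liu \cite{FGL} under Bernstein's condition.

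Where these results are called exact or optimal, this refers to the order of magnitude. For sums of i.i.d.\ variables, the asymptotically exact constant has been known since Esseen \cite{E56}. We know of no such result for martingales.

In this paper we find the exact constants in (\ref{fan}) for all $\rho>0$. For $\rho>1$, the supremum over all martingales satisfying (\ref{hyp}) is
\begin{equation}\label{head}
\sup D(X_n)=\frac{2}{3\pi\sqrt e}\,\epsilon|\log\epsilon|+\frac{\sqrt2}{\pi}\,\delta+O\Big(\epsilon\log\Big(2+\frac\delta\epsilon\Big)+\delta^2\Big).
\end{equation}
The two constants are $0.1287\ldots$ and $0.4501\ldots$. For $\rho\le1$ the first term changes, and its constant is given by an integral. We prove these formulas at each point $u$, with a remainder that decays like $|u|^{-2-\rho}$. In particular, (\ref{fan}) holds with the weight $(1+|u|)^{-2-\rho}$ under no additional assumption. We also show that for $\rho>1$ the logarithm comes only from the oscillation of the conditional skewness, and we remove the maximum from (\ref{fan2}). All of this follows from Theorem \ref{th2}, which evaluates the largest error for an arbitrary set of conditional laws.

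The proof starts from Bolthausen's telescoping sum \cite{B82}, with the time change of Grama and Haeusler \cite{GH00} and a Taylor estimate like that of \cite{F19}. The smoothing inequality used in those papers loses a constant factor. We replace it by a concentration bound at a scale smaller than $D(X_n)$ and by a reflection argument. The self-improving estimate behind the concentration bound is in the spirit of \cite{B82} and of Bergstr\"om's method of compositions \cite{Be44}. The extremal martingales choose the law of each step according to the current position, as do the examples in \cite{B82,R96,M13}. Here the choice is optimized, as in the control approach to Peng's central limit theorem (see Krylov \cite{K18}).

Section \ref{sec2} contains the results and Section \ref{sec3} the proofs. Two elementary lemmas are proved in the Appendix. We write $c_\rho$ for a positive constant that depends only on $\rho$ and may change from line to line, and similarly for other subscripts. The process $(B_t)_{t\ge0}$ is a standard Brownian motion, and $p_t$ is the density of $B_t$.

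\section{Main Results}\label{sec2}

Fix $\rho>0$, $\epsilon\in(0,\frac12]$ and $\delta\in[0,\frac12]$. The conditions of \cite{F19} are the following.
\begin{description}
\item[(A1)] $\E[|\xi_i|^{2+\rho}|\F_{i-1}]\le\epsilon^\rho\,\E[\xi_i^2|\F_{i-1}]$ a.s.\ for $1\le i\le n$.
\item[(A2)] $|\langle X\rangle_n-1|\le\delta^2$ a.s.
\end{description}
The constants are expressed through the Taylor remainder
\[
q(z,y)=\frac{\Phi(z-y)-\Phi(z)+y\varphi(z)-\frac12y^2\varphi'(z)}{y^2},\qquad q(z,0)=0.
\]
For $\rho\le1$ let $h_\rho(z)=\sup_{y\ne0}q(z,y)/|y|^\rho$. Define
\[
\lambda_\rho(u)=\begin{cases}
\displaystyle 2\int_0^1\E\Big[h_\rho\Big(\frac{u-B_{1-r^2}}{r}\Big)\Big]\frac{dr}{r^{1+\rho}},&\rho<1,\\[3mm]
\displaystyle 2\varphi(u)\int_{\mathbf R}h_1(z)\,dz,&\rho=1,\\[3mm]
\frac43\,\varphi(1)\varphi(u),&\rho>1.
\end{cases}
\]
With $\hat\epsilon$ as in (\ref{fan}), set
\[
\Gamma(u)=\lambda_\rho(u)\,\hat\epsilon+\frac{2}{\sqrt\pi}\,\varphi(u)\,\delta,\qquad
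\mathcal R=\begin{cases}
\epsilon^{\min\{2\rho,1\}}|\log\epsilon|+\epsilon^\rho\delta^{1-\rho}+\delta^2,&\rho<1,\\
\epsilon\log(2+\delta/\epsilon)+\delta^2,&\rho\ge1.
\end{cases}
\]

\begin{theorem}\label{th1}
Let $\sup_X$ denote the supremum over all $n$ and all martingales satisfying (A1) and (A2). For every $u\in\mathbf R$,
\begin{equation}\label{point}
\Big|\sup_X\big(\Pb(X_n\le u)-\Phi(u)\big)-\Gamma(u)\Big|\le\frac{c_\rho\,\mathcal R}{(1+|u|)^{2+\rho}}.
\end{equation}
Moreover,
\begin{equation}\label{unif}
\Big|\sup_XD(X_n)-\sup_u\Gamma(u)\Big|\le c_\rho\,\mathcal R .
\end{equation}
The statements for $\rho>1$ remain true if (A1) is replaced by $|\xi_i|\le\epsilon$ a.s.
\end{theorem}

We make three comments.
\begin{enumerate}
\item We have $\mathcal R=o(\hat\epsilon+\delta)$ as $\epsilon,\delta\to0$, whatever their relative size. Hence $\sup_XD(X_n)$ is asymptotic to $\sup_u\Gamma(u)$. For $\rho>1$, (\ref{unif}) is (\ref{head}).
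\item The function $h_\rho$ is lower semicontinuous. It is nonnegative, as is seen by letting $y\to\infty$. Also $h_\rho(1)>0$, because $q(1,y)\sim\varphi(1)y^2/12$ as $y\to0$. Thus $\lambda_\rho>0$. Letting $y\to0$ gives $h_1\ge|\varphi''|/6$, and the inequality is strict near $z=1$, where $\varphi''$ vanishes. Since $\int|\varphi''|=4\varphi(1)$, the constant for $\rho=1$ is strictly larger than for $\rho>1$, although the orders are the same.
\item We do not compute the constant $c_\rho$ in the remainder, and we do not claim that $\mathcal R$ has the smallest possible order.
\end{enumerate}

The first corollary is a nonuniform bound in which (A2) is not assumed.

\begin{corollary}\label{co1}
Assume (A1). For all $\delta\in[0,\frac12]$ and $u\in\mathbf R$,
\begin{equation}\label{nonu}
\big|\Pb(X_n\le u)-\Phi(u)\big|\le c_\rho\,\frac{\hat\epsilon+\delta}{(1+|u|)^{2+\rho}}+\Pb\big(|\langle X\rangle_n-1|>\delta^2\big).
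\end{equation}
Consequently, for all $p>0$,
\begin{equation}\label{lp}
D(X_n)\le c_\rho\Big(\hat\epsilon+\big(\E[|\langle X\rangle_n-1|^p]\big)^{1/(2p+1)}\Big).
\end{equation}
\end{corollary}

The power $2+\rho$ is that of Bikelis' inequality \cite{Bi66} for independent summands. It cannot be increased, since for fixed $\epsilon$ condition (A1) allows a symmetric summand that takes the values $\pm2u$ with probability of order $|u|^{-2-\rho}$. Inequality (\ref{lp}) improves (\ref{fan2}). For bounded differences it removes the term $\epsilon^{2p/(2p+1)}$ of \cite{M13,F19}. The last term of (\ref{nonu}) comes from a standard stopping argument; compare Fan and Shao \cite{FSh}.

The next result locates the source of the logarithm.

\begin{corollary}\label{co2}
Assume (A1) with $\rho>1$, and (A2). Suppose that, for two numbers $m_-\le m_+$ and all $i$,
\[
m_-\E[\xi_i^2|\F_{i-1}]\le\E[\xi_i^3|\F_{i-1}]\le m_+\E[\xi_i^2|\F_{i-1}]\quad\text{a.s.}
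\]
Then
\[
D(X_n)\le\frac{m_+-m_-}{3\pi\sqrt e}\,|\log\epsilon|+\frac{\sqrt2}{\pi}\,\delta+c_\rho\mathcal R .
\]
If $-\epsilon\le m_-\le0\le m_+\le\epsilon$, this bound is attained up to $c_\rho\mathcal R$.
\end{corollary}

Thus $D(X_n)=O(\epsilon+\delta)$ as soon as $m_+-m_-=O(\epsilon/|\log\epsilon|)$. The case $m_-=m_+=0$ gives the rate of \cite{WMSF}. We can also fix the length and the conditional variances, as in Bolthausen's example.

\begin{corollary}\label{co3}
Let $\gamma\ge1$. Over all martingales of length $n$ with $|\xi_i|\le\gamma/\sqrt n$ and $\E[\xi_i^2|\F_{i-1}]=1/n$ a.s.,
\[
\bigg|\sup D(X_n)-\frac{\gamma-\gamma^{-1}}{3\pi\sqrt e}\,\frac{\log n}{\sqrt n}\bigg|\le\frac{c_\gamma}{\sqrt n}.
\]
\end{corollary}

We now state the general result. Let $\M$ be a nonempty Borel set of centered laws on $\mathbf R$ with variances $0<\sigma^2(\mu)<\infty$. For $\mu\in\M$, let $\hat\mu$ be the probability measure $w^2\mu(dw)/\sigma^2(\mu)$. Fix $\alpha\ge0$ and put
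\[
g(z)=(1+|z|)^{-2-\alpha},\qquad \psi(y)=|y|\mathbf 1_{\{|y|\le1\}}+|y|^\alpha\mathbf 1_{\{|y|>1\}},
\]
\[
\bar\omega(r)=\sup_{\mu\in\M}\int\psi(w/r)\,\hat\mu(dw),\qquad\omega(r)=\min\{1,\bar\omega(r)\},\qquad r>0.
\]
We assume that $\bar\omega(1)\le1$, which is no restriction when $\alpha=0$. For $\alpha=0$, $\omega$ is a conditional version of a quantity used in \cite{DMR}. The main term is
\[
\Lambda(u)=2\int_0^1\E\Big[H\Big(\frac{u-B_{1-r^2}}{r},r\Big)\Big]\frac{dr}{r},\qquad
H(z,r)=\sup_{\mu\in\M}\int q(z,w/r)\,\hat\mu(dw),
\]
and the remainder is
\[
\mathcal E=\int_0^1\omega(r)^2dr+W(\delta)+\delta^2,\qquad W(\ell)=\int_0^1\omega(r)\min\{1,\ell/r\}\,dr .
\]
Let $\mu_i$ be the conditional law of $\xi_i$ given $\F_{i-1}$. Call step $i$ \emph{admissible} if $\mu_i\in\M$ or $\mu_i$ is the unit mass at $0$, and set
\[
\eta=\Pb\big(|\langle X\rangle_n-1|>\delta^2\ \text{ or some step is not admissible}\big).
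\]
For the lower bound, the steps must be able to add up to a prescribed variance. Either of the following conditions ensures this.
\begin{description}
\item[(B1)] $\M$ contains the uniform law on $\{-w,w\}$ for all small $w>0$.
\item[(B2)] $\delta=0$, and all laws in $\M$ have variance $1/m$ for some integer $m$.
\end{description}

\begin{theorem}\label{th2}
Let $\delta\in[0,\frac12]$ and $u\in\mathbf R$. Then $|\Lambda(u)|\le c_\alpha\, g(u)\int_0^1\omega(r)dr$, and the following hold.
\begin{itemize}
\item Every square integrable martingale satisfies
\begin{equation}\label{up}
\Pb(X_n\le u)-\Phi(u)\le\Lambda(u)+\frac2{\sqrt\pi}\varphi(u)\delta+\eta+c_\alpha\,\mathcal E\,g(u).
\end{equation}
\item Under (B1) or (B2), there is a martingale with $\eta=0$ such that
\begin{equation}\label{low}
\Pb(X_n\le u)-\Phi(u)\ge\Lambda(u)+\frac2{\sqrt\pi}\varphi(u)\delta-c_\alpha\,\mathcal E\,g(u).
\end{equation}
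Under (B2) it can be taken of length $m$.
\end{itemize}
\end{theorem}

Deviations of the other sign are handled by passing to $-X$, because
\begin{equation}\label{sym}
\Phi(u)-\Pb(X_n\le u)\le\Pb(-X_n\le-u)-\Phi(-u).
\end{equation}
Reflecting $\M$ does not change $\omega$. Hence every square integrable martingale satisfies
\begin{equation}\label{gen}
\big|\Pb(X_n\le u)-\Phi(u)\big|\le c_\alpha\Big(\int_0^1\omega(r)dr+\delta\Big)g(u)+\eta .
\end{equation}
For $\alpha=0$ this extends (\ref{fan}) to differences that have only second moments.

The coefficient of $\eta$ in (\ref{up}) is also exact. Take a martingale as in (\ref{low}) and a number $\eta_0>0$. Using an independent uniform variable, select a subevent of $\{X_n>u\}$ of probability $\min\{\eta_0,\Pb(X_n>u)\}$. On it, add i.i.d.\ steps with a law from $\M$ until the sum is at most $u$ or $N$ steps have been added. The new martingale has $\eta\le\eta_0$. A nondegenerate centered random walk is unbounded below, so the probability of ending in $(-\infty,u]$ tends to $\min\{1,\Pb(X_n\le u)+\eta_0\}$ as $N\to\infty$.

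\section{Proofs of Theorems}\label{sec3}

In this section $c$ and the constants in $O(\cdot)$ depend only on $\alpha$, unless stated otherwise. We use freely that
\begin{equation}\label{peetre}
g(z+y)\le(1+|y|)^{2+\alpha}g(z),\qquad g(\theta z)\le\theta^{-2-\alpha}g(z)\quad(0<\theta\le1).
\end{equation}

\subsection{Preliminary lemmas}

Fix $\mu_*\in\M$. By an \emph{admissible sequence} we mean an infinite sequence of martingale differences whose steps are all admissible, and for which $\mu_k=\mu_*$ from some deterministic index on. A finite martingale with admissible steps is always extended in this way. For an admissible sequence put
\[
V_k=\langle X\rangle_k,\qquad\tau(t)=\max\{k:V_k\le t\},\qquad Y_t=X_{\tau(t)}.
\]
Since $V$ is predictable, $\tau(t)$ is a bounded stopping time. Lemmas \ref{mom} and \ref{tel}--\ref{key} concern an arbitrary admissible sequence.

\begin{lemma}\label{mom}
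Let $\bar\omega(r)\le1$, and let $\nu\le\nu'$ be bounded stopping times with $V_{\nu'}-V_\nu\le2r^2$. Then
\[
\E\Big[\max_{\nu\le k\le\nu'}|X_k-X_\nu|^{2+\alpha}\Big|\F_\nu\Big]\le c\,r^{2+\alpha}.
\]
\end{lemma}
\emph{Proof.} As $|y|^\alpha\le1+\psi(y)$, we have $\E[|\xi_k|^{2+\alpha}|\F_{k-1}]\le2r^\alpha(V_k-V_{k-1})$. For $p\ge2$ and a martingale $M$ starting at $0$, Burkholder's inequality \cite[Theorem 2.11]{HH80} gives
\[
\E[\max_{k\le N}|M_k|^p]\le c_p\Big(\E[\langle M\rangle_N^{p/2}]+\sum_{k\le N}\E[|M_k-M_{k-1}|^p]\Big).
\]
Apply it conditionally on $\F_\nu$, with $p=2+\alpha$. \qed

\begin{lemma}\label{Hb}
For $0<r\le1$, we have $\E\big[|H((u-B_{1-r^2})/r,r)|\big]\le c\,r\,\omega(r)g(u)$. In particular, $|\Lambda(u)|\le c\,g(u)\int_0^1\omega$.
\end{lemma}
\emph{Proof.} By Lemma \ref{A1}, $|H(z,r)|\le c\,\bar\omega(r)g(z)$. Also $\bar\omega(r)\le r^{-1-\alpha}$, because $\psi(w/r)\le r^{-1-\alpha}\psi(w)$. If $\bar\omega(r)\le1$ or $r>\frac12$, the claim follows from (\ref{gauss}).

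Otherwise $\omega(r)=1$ and $r\le\frac12$. When $|u-x|\ge(1+|u|)/4$,
\[
|H((u-x)/r,r)|\le c\,r^{-1-\alpha}r^{2+\alpha}g(u)=c\,r\,g(u).
\]
For the remaining $x$ we have $p_{1-r^2}(x)\le c\,g(u)$. Moreover $|H(z,r)|\le c(1+|z|)^{-2}$, by Lemma \ref{A1} with $\alpha=0$. So these $x$ also contribute at most $c\,r\,g(u)$. \qed

\medskip
We next choose the smallest scale at which we work. The function $\omega$ is nonincreasing, and $\omega(0+)=1$ because $\hat\mu$ has no atom at $0$. The function $W$ is nondecreasing and concave with $W(0)=0$. Hence it is subadditive, and $W(\ell)/\ell$ is nonincreasing. For $\ell\le1$,
\[
W(\ell)=\int_0^\ell\omega(r)dr+\ell\int_\ell^1\omega(r)\frac{dr}{r}\ge\ell\,\omega(\ell).
\]
Put $\mathcal E_0=\int_0^1\omega^2$. Hardy's inequality and its dual give
\begin{equation}\label{hardy}
\int_0^1\big(W(r)/r\big)^2dr\le16\,\mathcal E_0 .
\end{equation}
Let $c_0\in(0,\frac13]$ be a constant depending only on $\alpha$, to be fixed in Lemma \ref{conc}. Let $a$ be the smallest positive solution of
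\[
W(a)=c_0a .
\]
By (\ref{hardy}),
\begin{equation}\label{asmall}
c_0^2\min\{a,1\}\le16\,\mathcal E_0 .
\end{equation}
\emph{In the rest of this subsection we assume that $a\le\frac14$.} Then $\bar\omega(r)=\omega(r)\le c_0$ for $r\ge a$.

Let $r\ge a$ and $\mu\in\M$. By Markov's inequality, $\hat\mu(|w|>2r\omega(r))\le\frac12$. Therefore $\sigma^2(\mu)/2\le(2r\omega(r))^2$. With $\sigma_*^2=\sup_{\mu\in\M}\sigma^2(\mu)$, we obtain
\begin{equation}\label{var}
\sigma_*^2\le8r^2\omega(r)^2\quad(r\ge a),\qquad\text{and so}\qquad\sigma_*\le a .
\end{equation}
In particular, $t-\sigma_*^2<V_{\tau(t)}\le t$.

For $s>0$ write
\[
U(x,s)=\Phi\Big(\frac{u-x}{\sqrt s}\Big),\qquad g_s(x)=g\Big(\frac{u-x}{\sqrt s}\Big),\qquad\omega_s=\omega(\sqrt s),
\]
\[
L_\mu(x,s)=\frac1s\int q\Big(\frac{u-x}{\sqrt s},\frac{w}{\sqrt s}\Big)\hat\mu(dw),\qquad L=\sup_{\mu\in\M}L_\mu .
\]
Then $\Lambda(u)=\int_0^1\E[L(B_v,1-v)]dv$. Since $\mu$ is centered and $\partial_sU=\frac12\partial_x^2U$,
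\begin{equation}\label{Ldef}
\sigma^2(\mu)L_\mu(x,s)=\int U(x+w,s)\mu(dw)-U(x,s)-\sigma^2(\mu)\,\partial_sU(x,s).
\end{equation}
Hence $\partial_sL_\mu=\frac12\partial_x^2L_\mu$ as well. Lemma \ref{A1} gives
\begin{equation}\label{Lb}
|\partial_x^jL_\mu(x,s)|\le c\,\omega_s\,s^{-1-j/2}g_s(x),\qquad 0\le j\le3,\quad s\ge a^2.
\end{equation}
Suppose that $s,s'\ge a^2$ and $|s-s'|\le\sigma_*^2$. Then $\frac12\le s'/s\le2$, and by (\ref{var}) and (\ref{Lb}),
\begin{equation}\label{shift}
\begin{gathered}
|U(x,s')-U(x,s)|\le c\,\omega_s^2\,g_s(x),\\
|\partial_x^jL_\mu(x,s')-\partial_x^jL_\mu(x,s)|\le c\,\omega_s^2\,s^{-1-j/2}g_s(x),\qquad j=0,1.
\end{gathered}
\end{equation}

\begin{lemma}\label{tel}
Let $\nu\le\nu'$ be bounded stopping times and $T$ a number with $V_{\nu'}\le T-a^2$. Then
\[
\E\big[U(X_{\nu'},T-V_{\nu'})\big|\F_\nu\big]-U(X_\nu,T-V_\nu)=\E\Big[\int_{V_\nu}^{V_{\nu'}}Z_v\,dv\Big|\F_\nu\Big],
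\]
where $Z_v$ is continuously differentiable in $u$ and, with $s=T-v$,
\begin{gather}
\big|Z_v-L_{\mu_{\tau(v)+1}}(Y_v,s)\big|\le c\,\omega_s^2\,s^{-1}g_s(Y_v),\label{Z1}\\
|Z_v|+\sqrt s\,|\partial_uZ_v|\le c\,\omega_s\,s^{-1}g_s(Y_v).\label{Z2}
\end{gather}
\end{lemma}
\emph{Proof.} For $v<V_{\nu'}$ let $k=\tau(v)+1$, so that $V_{k-1}\le v<V_k$ and $Y_v=X_{k-1}$. Put $\sigma^2=V_k-V_{k-1}$, $s_1=T-V_k$ and
\[
Z_v=\sigma^{-2}\Big(\int U(Y_v+w,s_1)\mu_k(dw)-U(Y_v,s_1+\sigma^2)\Big).
\]
For fixed $k$, both $V_k$ and the event $\{\nu<k\le\nu'\}$ are $\F_{k-1}$-measurable, and steps of variance zero contribute nothing. The identity follows by telescoping.

By (\ref{Ldef}) and Taylor's formula,
\[
Z_v=L_{\mu_k}(Y_v,s_1)-\sigma^{-2}\int_{s_1}^{s_1+\sigma^2}(s_1+\sigma^2-s')\,\partial_s^2U(Y_v,s')\,ds'.
\]
For $j=0,1$, the $j$-th derivative in $u$ of the last term is at most $c\,\sigma_*^2s^{-2-j/2}g_s(Y_v)$ in absolute value. Now use (\ref{var}), (\ref{Lb}) and (\ref{shift}), noting that $\partial_uL_\mu=-\partial_xL_\mu$. \qed

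\medskip
The next lemma is the concentration bound. Under (A1) the scale $a$ is at most of order $\epsilon$, so the bound carries no factor $|\log\epsilon|$ even when $D(X_n)$ does.

\begin{lemma}\label{conc}
If $c_0$ is small enough, then for $0\le t\le2$, $r\ge a$, $u\in\mathbf R$ and $T=t+r^2$,
\[
\E\Big[g\Big(\frac{u-Y_t}{r}\Big)\Big]\le c\,\frac{r}{\sqrt T}\,g\Big(\frac{u}{\sqrt T}\Big).
\]
\end{lemma}
\emph{Proof.} The constants in this proof, like those above, do not depend on $c_0$. Let $Q$ be the smallest constant for which the inequality holds for all $t,r,u$ in the stated range. By (\ref{peetre}) and Lemma \ref{mom}, the left side is at most $c\max\{1,r^{-2-\alpha}\}g(u/r)$. This proves the inequality for $r\ge1$ and shows that $Q<\infty$.

Let $a\le r\le1$. Apply Lemma \ref{tel} with $\nu=0$ and $\nu'=\tau(t)$, and differentiate in $u$. Put $A=T-V_{\tau(t)}\in[r^2,2r^2]$ and $s=T-v$. By (\ref{Z2}) and the definition of $Q$,
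\begin{align*}
\E[p_A(u-Y_t)]&\le p_T(u)+c\int_0^t\omega_s\,s^{-3/2}\,\E[g_s(Y_v)]\,dv\\
&\le\frac{c}{\sqrt T}\,g\Big(\frac u{\sqrt T}\Big)\Big(1+Q\int_a^{\sqrt3}\omega(\ell)\frac{d\ell}{\ell}\Big).
\end{align*}
The last integral is at most $W(a)/a+\omega(1)\le2c_0$.

Next, for every $x$,
\[
g\Big(\frac{u-x}{r}\Big)\le c\,r\int g(z)\,p_A(u-rz-x)\,dz,
\]
as is seen by keeping only those $z$ with $|z-(u-x)/r|\le1$. Take $x=Y_t$ and expectations, apply the previous bound at the point $u-rz$, and use (\ref{conv}). This gives $Q\le c_1(1+c_0Q)$, where $c_1$ depends only on $\alpha$. If $c_0\le1/(2c_1)$, then $Q\le2c_1$. \qed

\medskip
From now on $c_0$ is fixed. By (\ref{asmall}) and the definition of $a$,
\begin{equation}\label{afacts}
a+W(a)\le c\,\mathcal E_0,\qquad a\le c\,W(r)\quad(r\ge a).
\end{equation}
We shall often use the following case of Lemma \ref{conc}:
\begin{equation}\label{conc1}
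\E[g_s(Y_v)]\le c\sqrt s\,g(u)\qquad\text{if } s\ge a^2\text{ and }1\le v+s\le2 .
\end{equation}

\begin{lemma}\label{loc}
Let $G$ be absolutely continuous, with $|G|\le g$ and $|G'|\le g$ a.e. For $0<t\le1$ and $a\le r\le1$,
\[
\Big|\E\Big[G\Big(\frac{u-Y_t}{r}\Big)\Big]-\E\Big[G\Big(\frac{u-B_t}{r}\Big)\Big]\Big|\le c\,\frac{W(r)}{\sqrt t}\,g(u).
\]
\end{lemma}
\emph{Proof.} Put $f(x)=G((u-x)/r)$, $f_s=f*p_s$, $T=t+a^2$ and $A=T-V_{\tau(t)}\in[a^2,2a^2]$. By (\ref{peetre}),
\[
|f_s(x)-f(x)|\le c\,\frac ar\,g\Big(\frac{u-x}{r}\Big)\qquad\text{for } s\le2a^2.
\]
Note that $f_T(0)=\E[f_{a^2}(B_t)]$. Lemma \ref{conc} and (\ref{gauss}) therefore give
\[
\big|\E[f(Y_t)]-\E[f_A(Y_t)]\big|+\big|\E[f(B_t)]-f_T(0)\big|\le c\,a\,t^{-1/2}g(u).
\]
By (\ref{afacts}), this is within the asserted bound.

We have $f_s(x)=-\int f'(u')\Phi((u'-x)/\sqrt s)\,du'$. Lemma \ref{tel}, applied at each point $u'$, yields
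\[
\E[f_A(Y_t)]-f_T(0)=-\int_0^t\!\int f'(u')\Delta_v(u')\,du'\,dv,
\]
where $\Delta_v(u')=\E[Z_v(u')\mathbf 1_{\{v<V_{\tau(t)}\}}]$. With $s=T-v$, (\ref{Z2}) and Lemma \ref{conc} give
\[
|\Delta_v(u')|+\sqrt s\,|\Delta_v'(u')|\le c\,\omega_s\,s^{-1/2}t^{-1/2}g(u').
\]
By (\ref{conv}), $\int|f'|g\le c\,g(u)$ and $\int|f|g\le c\,r\,g(u)$. We estimate the inner integral once directly and once after an integration by parts. This gives
\[
\Big|\int f'\Delta_v\Big|\le c\,\omega_s\,s^{-1/2}\min\{1,r/\sqrt s\}\,t^{-1/2}g(u).
\]
Finally, integrate in $v$ and use
\[
\int_0^{\sqrt2}\omega(\ell)\min\{1,r/\ell\}\,d\ell\le W(r)+r\omega(1)\le2W(r).\qquad\qed
\]

The last lemma serves for both bounds in Theorem \ref{th2}. Define
\[
\Psi(z)=\min\{1,2\Phi(z/\sqrt2)\}.
\]
By the reflection principle, $\Psi(z)=\Pb(\min_{t\le2}B_t\le z)$.

\begin{lemma}\label{key}
Let $a\le b\le1/\sqrt3$, $t_0=1-b^2$ and $t_1=t_0-\sigma_*^2$. Put
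\[
d_v=L(Y_v,1-v)-L_{\mu_{\tau(v)+1}}(Y_v,1-v)\ge0 .
\]
Then
\begin{align*}
\E\Big[\Psi\Big(\frac{u-Y_{t_0}}{b}\Big)\Big]={}&\Phi(u)+\Lambda(u)+\frac2{\sqrt\pi}\varphi(u)b-\int_0^{t_1}\E[d_v]\,dv\\
&+O\big((\mathcal E_0+W(b)+b^2)g(u)\big).
\end{align*}
\end{lemma}
\emph{Proof.} The function $G_0=\Psi-\Phi$ and its derivative are bounded and have Gaussian tails. Write
\[
G_0(z)=\big(\Phi(z/\sqrt2)-\Phi(z)\big)+\Phi(-|z|/\sqrt2).
\]
The first summand is odd, so $\int G_0=2/\sqrt\pi$. By Lemma \ref{loc} and (\ref{expand}),
\[
\E\Big[G_0\Big(\frac{u-Y_{t_0}}{b}\Big)\Big]=\frac2{\sqrt\pi}\varphi(u)b+O\big((W(b)+b^2)g(u)\big).
\]
It remains to evaluate $\E[U(Y_{t_0},b^2)]$. Apply Lemma \ref{tel} with $T=1$, $\nu=0$ and $\nu'=\tau(t_0)$. Since $t_1<V_{\nu'}\le t_0$,
\[
\E[U(Y_{t_0},b^2)]=\Phi(u)+\Lambda(u)-\int_0^{t_1}\E[d_v]\,dv+I_1+I_2+I_3,
\]
where
\begin{align*}
I_1&=\E\Big[U(Y_{t_0},b^2)-U(Y_{t_0},1-V_{\nu'})+\int_{t_1}^{V_{\nu'}}Z_v\,dv\Big]-\int_{t_1}^1\E[L(B_v,1-v)]\,dv,\\
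I_2&=\int_0^{t_1}\E\big[Z_v-L_{\mu_{\tau(v)+1}}(Y_v,1-v)\big]\,dv,\\
I_3&=\int_0^{t_1}\big(\E[L(Y_v,1-v)]-\E[L(B_v,1-v)]\big)\,dv .
\end{align*}

\emph{\textbf{a)} Estimate of} $I_1$. We have $1-t_1\le2b^2$. By (\ref{shift}), (\ref{Z2}), (\ref{conc1}) and Lemma \ref{Hb},
\[
|I_1|\le c\Big(b\,\omega(b)+\int_0^{\sqrt2b}\omega(r)dr\Big)g(u)\le c\,W(b)g(u).
\]

\emph{\textbf{b)} Estimate of} $I_2$. By (\ref{Z1}) and (\ref{conc1}),
\[
|I_2|\le c\,g(u)\int_0^1\omega_s^2s^{-1/2}ds\le c\,\mathcal E_0\,g(u).
\]

\emph{\textbf{c)} Estimate of} $I_3$. Put $r=\sqrt{1-v}$, so that $L(x,1-v)=r^{-2}H((u-x)/r,r)$. By Lemma \ref{A1}, $H(\cdot,r)$ is a supremum of functions that are bounded by $c\,\omega(r)g$, as are their derivatives. By (\ref{peetre}) it is therefore Lipschitz and satisfies the same bounds a.e. Lemma \ref{loc} gives
\[
|I_3|\le c\,g(u)\int_0^1\omega(r)\frac{W(r)}{r}\frac{dr}{\sqrt{1-r^2}}\le c\,g(u)\int_0^1\omega(r)\frac{W(r)}r\,dr\le c\,\mathcal E_0\,g(u).
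\]
The second inequality holds because $\omega(r)W(r)/r$ is nonincreasing. The third follows from the Cauchy--Schwarz inequality and (\ref{hardy}). \qed

\subsection{Proof of Theorem \ref{th2}}

The bound on $\Lambda$ is in Lemma \ref{Hb}.

\emph{Reduction.} Let $\zeta$ be the index of the first step that is not admissible, with $\zeta=n+1$ if there is none. Then $\{\zeta\le k\}\in\F_{k-1}$. Replace the $\xi_k$ with $k\ge\zeta$ by i.i.d.\ variables of law $\mu_*$ that are independent of $\F_n$. This produces an admissible sequence. On an event of probability $1-\eta$, it agrees with the original one up to time $n$ and satisfies $|V_n-1|\le\delta^2$. So for (\ref{up}) it suffices to bound, for an admissible sequence, the probability of
\[
\mathcal A=\{X_k\le u\text{ for some }k\text{ with }|V_k-1|\le\delta^2\}.
\]

Suppose first that $a>\frac14$. Then $\mathcal E\ge c_0^2/64$ by (\ref{asmall}), and $|\Lambda(u)|+\varphi(u)\le c\,g(u)$. Lemma \ref{mom} with $r=1$ gives
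\[
\Pb\Big(\max_{k\le\tau(2)}|X_k|\ge|u|\Big)\le c\,g(u).
\]
Hence $\Pb(\mathcal A)\le\Phi(u)+c\,g(u)$. Also, any martingale with admissible steps and $V_n=1$ has $\Pb(X_n\le u)\ge\Phi(u)-c\,g(u)$, and such a martingale exists under (B1) or (B2). This proves both bounds in this case. From now on $a\le\frac14$.

\emph{Upper bound.} Let $b=\sqrt{\delta^2+a^2}\le1/\sqrt3$, $t_0=1-b^2$ and $T=1+b^2$. Put
\[
\nu=\tau(t_0),\qquad\nu'=\min\big\{\inf\{k\ge\nu:X_k\le u\},\ \tau(1+\delta^2)\big\}.
\]
Then $V_{\nu'}\le T-a^2$ and $\mathcal A\subset\{X_{\nu'}\le u\}$. For all $x$ and all $s>0$,
\[
\mathbf 1_{\{x\le u\}}\le2U(x,s).
\]
Therefore Lemma \ref{tel} gives
\[
\Pb(\mathcal A|\F_\nu)\le\min\{1,2U(Y_{t_0},T-V_\nu)\}+2\,\E\Big[\int_{V_\nu}^{V_{\nu'}}|Z_v|\,dv\Big|\F_\nu\Big].
\]
Here $2b^2\le T-V_\nu\le2b^2+\sigma_*^2\le3b^2$, and $\min\{1,2U(x,2b^2)\}=\Psi((u-x)/b)$. Take expectations and use (\ref{shift}), (\ref{Z2}) and (\ref{conc1}):
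\begin{align*}
\Pb(\mathcal A)&\le\E\Big[\Psi\Big(\frac{u-Y_{t_0}}b\Big)\Big]+c\Big(b\,\omega(b)+\int_0^{\sqrt3b}\omega(r)dr\Big)g(u)\\
&\le\E\Big[\Psi\Big(\frac{u-Y_{t_0}}b\Big)\Big]+c\,W(b)g(u).
\end{align*}
Now apply Lemma \ref{key} and drop the term containing $d_v\ge0$. We have $b\le\delta+a$, $b^2\le\delta^2+a$ and $W(b)\le W(\delta)+W(a)$. Together with (\ref{afacts}), this proves (\ref{up}).

\emph{Lower bound.} Let $b=\max\{a,\delta\}$, and let $t_0,t_1$ be as in Lemma \ref{key}. By (\ref{Lb}), the functions $L_\mu$ are uniformly Lipschitz on $\mathbf R\times[b^2,1]$, and they tend to $0$ uniformly as $|x|\to\infty$. So they form a totally bounded set in the supremum norm. Hence there is a finite set $\M'\subset\M$ such that
\[
\max_{\mu\in\M'}L_\mu\ge L-a\,g(u)\qquad\text{on }\mathbf R\times[b^2,1].
\]
As long as $V_{k-1}\le t_1$, draw $\xi_k$ from the first law in $\M'$ that maximizes $L_\mu(X_{k-1},1-V_{k-1})$. This phase lasts a bounded number of steps and ends with $V\in(t_1,t_0]$. By (\ref{shift}), for $v\le t_1$ and $s=1-v$,
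\[
d_v\le a\,g(u)+c\,\omega_s^2\,s^{-1}g_s(Y_v).
\]
Thus $\int_0^{t_1}\E[d_v]dv\le c\,\mathcal E_0g(u)$, by (\ref{conc1}) and (\ref{afacts}). For every admissible continuation, Lemma \ref{key} now gives
\begin{equation}\label{greedy}
\E\Big[\Psi\Big(\frac{u-Y_{t_0}}b\Big)\Big]\ge\Phi(u)+\Lambda(u)+\frac2{\sqrt\pi}\varphi(u)\delta-c\,\mathcal E g(u).
\end{equation}

It remains to choose the continuation. Under (B1), $V$ can be raised exactly to any prescribed level by a fixed large number of equal symmetric two-point steps. Null steps are added at the end to make the length $n$ deterministic.

\emph{Case 1}: $\delta\le a$. Here $b=a$. Continue until $V=1$; under (B2) this happens at step $m$. Then $V_n-V_{\tau(t_0)}\le2a^2$. By Lemma \ref{mom} with $r=a$ and Markov's inequality,
\[
\big|\Pb(X_n\le u|\F_{\tau(t_0)})-\mathbf 1_{\{Y_{t_0}\le u\}}\big|\le c\,g\Big(\frac{u-Y_{t_0}}a\Big).
\]
Also $|\Psi(z)-\mathbf 1_{\{z\ge0\}}|\le c\,g(z)$. By (\ref{conc1}), $\Pb(X_n\le u)$ therefore differs from the left side of (\ref{greedy}) by at most $c\,a\,g(u)\le c\,\mathcal E_0g(u)$.

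\emph{Case 2}: $\delta>a$. Here $b=\delta$ and (B1) holds. Continue until $V=t_0=1-\delta^2$. Then make at most $N$ symmetric steps $\pm\delta\sqrt{2/N}$, stopping as soon as the sum is at most $u$. The resulting martingale satisfies $|V_n-1|\le\delta^2$, and the law of $Y_{t_0}$ does not depend on $N$. By Donsker's theorem,
\[
\Pb(X_n\le u\,|\,Y_{t_0}=x)\longrightarrow\Psi((u-x)/\delta)\qquad\text{as }N\to\infty.
\]
So $\Pb(X_n\le u)$ tends to the left side of (\ref{greedy}), and we take $N$ large.

In both cases (\ref{low}) follows. \qed

\subsection{Proof of Theorem \ref{th1}}

Take $\alpha=\rho$ and
\[
\M=\M_{\rho,\epsilon}=\Big\{\mu:\int|w|^\rho\hat\mu(dw)\le\epsilon^\rho\Big\}.
\]
Conditions (A1) and (A2) together say that $\eta=0$, and (B1) holds. Write $\theta=\epsilon/r$. If $\rho\le1$, then $\psi(y)\le|y|^\rho$, so $\bar\omega(r)\le\theta^\rho$. If $\rho>1$, Jensen's inequality gives $\bar\omega(r)\le\theta+\theta^\rho$. Hence $\bar\omega(1)\le1$ and
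\[
\omega(r)\le\min\{1,2\theta^{\min\{\rho,1\}}\}.
\]
Integrating, we get
\begin{equation}\label{ER}
\int_0^1\omega\le c\,\hat\epsilon,\qquad\mathcal E+\epsilon\le c\,\mathcal R .
\end{equation}
By Theorem \ref{th2}, (\ref{point}) will follow from
\begin{equation}\label{goal}
\Lambda(u)=\lambda_\rho(u)\hat\epsilon+O(\epsilon\,g(u)),
\end{equation}
and (\ref{unif}) then follows from (\ref{point}) and (\ref{sym}). By Lemma \ref{Hb}, the range $r<\epsilon$ contributes $O(\epsilon g(u))$ to $\Lambda(u)$. So we only need $H(z,r)$ for $\theta\le1$.

We shall use the following laws. Given $w_0\ne0$, $\beta\in(0,1)$ and a small $t>0$, let $\hat\mu$ put mass $\beta$ at $w_0$ and masses $\frac12(1-\beta\mp\beta t/w_0)$ at $\pm t$. Then $\int w^{-1}\hat\mu(dw)=0$, so $\hat\mu$ comes from a centered law $\mu$. We have
\begin{equation}\label{three}
\int|w|^\rho\hat\mu(dw)\le\beta|w_0|^\rho+t^\rho,\qquad\int w\,\hat\mu(dw)=\beta w_0(1-t^2/w_0^2).
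\end{equation}

\emph{Case 1}: $\rho>1$. For later use, let $\M$ be any nonempty Borel subset of $\M_{\rho,\epsilon}$. Then (\ref{ER}) still holds. Let $M_+$ and $M_-$ be the supremum and the infimum of $\int w\,\hat\mu(dw)$ over $\M$, so that $|M_\pm|\le\epsilon$. By Lemma \ref{A1}, for all $y$,
\[
|q(z,y)+y\varphi''(z)/6|\le c\,(|y|^{\min\{\rho,2\}}+|y|^\rho)g(z).
\]
Hence
\[
H(z,r)=\theta\,G(z)+O\big(\theta^{\min\{\rho,2\}}g(z)\big),\qquad G=\frac1{6\epsilon}\max\{-M_+\varphi'',-M_-\varphi''\}.
\]
Since $\min\{\rho,2\}>1$, (\ref{gauss}) shows that the error term contributes $O(\epsilon g(u))$ to $\Lambda(u)$. By (\ref{expand}),
\begin{equation}\label{logterm}
\Lambda(u)=2\epsilon|\log\epsilon|\,\varphi(u)\int G+O(\epsilon g(u)).
\end{equation}
The positive and negative parts of $\varphi''$ both have integral $2\varphi(1)$. Therefore
\begin{equation}\label{skew}
\Lambda(u)=\tfrac23\,\varphi(1)\varphi(u)(M_+-M_-)|\log\epsilon|+O(\epsilon g(u)).
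\end{equation}
Take $w_0=\pm\epsilon$ in (\ref{three}), and let $t\to0$ and $\beta\to1$. This shows that $M_\pm=\pm\epsilon$, both for $\M_{\rho,\epsilon}$ and for the set of laws supported in $[-\epsilon,\epsilon]$. The latter set also satisfies (B1). This proves (\ref{goal}) and the last assertion of the theorem.

\emph{Case 2}: $\rho\le1$. By Lemma \ref{A1}, $0\le h_\rho\le c\,g$. Since $q(z,y)\le|y|^\rho h_\rho(z)$, we have $H(z,r)\le\theta^\rho h_\rho(z)$.

For the converse, let $|y|\ge\theta$ and $w_0=ry$. If $\beta<(\theta/|y|)^\rho$ and $t$ is small, the law in (\ref{three}) belongs to $\M_{\rho,\epsilon}$. Letting $t\to0$ and then $\beta\to(\theta/|y|)^\rho$, we get
\[
H(z,r)\ge\theta^\rho\,q(z,y)/|y|^\rho,\qquad|y|\ge\theta .
\]
If $0<|y|<\theta$, two applications of (\ref{third}) give
\[
\frac{q(z,y)}{|y|^\rho}\le\frac{\theta^{1-\rho}}6|\varphi''(z)|+c\,\theta^{2-\rho}g(z)\le\max_\pm\frac{q(z,\pm\theta)}{\theta^\rho}+c\,\theta^{2-\rho}g(z).
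\]
Altogether,
\[
H(z,r)=\theta^\rho h_\rho(z)+O(\theta^2g(z)),
\]
and the error term again contributes $O(\epsilon g(u))$ to $\Lambda(u)$.

If $\rho=1$, then $\int|z|h_1(z)dz<\infty$, and (\ref{expand}) gives (\ref{logterm}) with $G=h_1$. If $\rho<1$, then by (\ref{gauss}) the range $r<\epsilon$ contributes at most
\[
c\,\epsilon^\rho g(u)\int_0^\epsilon r^{-\rho}dr=O(\epsilon g(u))
\]
to $\epsilon^\rho\lambda_\rho(u)$. In both cases (\ref{goal}) follows. \qed

\subsection{Proofs of the corollaries}

\emph{Corollary \ref{co1}.} Inequality (\ref{nonu}) is (\ref{gen}) for $\M_{\rho,\epsilon}$, combined with (\ref{ER}). For (\ref{lp}), take $\delta=(\E[|\langle X\rangle_n-1|^p])^{1/(2p+1)}$. If $\delta>\frac12$ there is nothing to prove. Otherwise Markov's inequality gives $\Pb(|\langle X\rangle_n-1|>\delta^2)\le\delta$. \qed

\medskip
\emph{Corollary \ref{co2}.} Let $\M$ consist of the laws in $\M_{\rho,\epsilon}$ with $m_-\le\int w\,\hat\mu(dw)\le m_+$. Then $M_+-M_-\le m_+-m_-$, and the same holds for the reflected set. Since $\frac23\varphi(1)\varphi(0)=1/(3\pi\sqrt e)$, the upper bound follows from (\ref{up}), (\ref{sym}), (\ref{ER}) and (\ref{skew}).

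If $-\epsilon\le m_-\le0\le m_+\le\epsilon$, then (B1) holds. Moreover $M_\pm=m_\pm$: use (\ref{three}) with $w_0=m_\pm$, or a symmetric law if $m_\pm=0$. Now apply (\ref{low}) at $u=0$. \qed

\medskip
\emph{Corollary \ref{co3}.} We may assume that $\epsilon=\gamma/\sqrt n\le\frac12$. Let $\M\subset\M_{2,\epsilon}$ be the set of centered laws on $[-\epsilon,\epsilon]$ with variance $1/n$. It satisfies (B2) with $m=n$. If $Z$ has mean $0$ and variance $1$, and $|Z|\le\gamma$, then
\[
0\le\E[(\gamma-Z)(Z+\gamma^{-1})^2]=\gamma-\gamma^{-1}-\E[Z^3].
\]
Equality holds for the centered law on $\{\gamma,-\gamma^{-1}\}$. By symmetry, $M_\pm=\pm(\gamma-\gamma^{-1})/\sqrt n$. Since $|\log\epsilon|=\frac12\log n-\log\gamma$, the claim follows from Theorem \ref{th2}, (\ref{sym}), (\ref{ER}) and (\ref{skew}). \qed

\section*{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

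\begin{lemma}\label{A1}
For $0\le j\le3$ and all $z,y$, we have $|\partial_z^jq(z,y)|\le c\,\psi(y)g(z)$. Moreover,
\begin{equation}\label{third}
|q(z,y)+y\varphi''(z)/6|\le c\,y^2g(z),\qquad|y|\le1 .
\end{equation}
\end{lemma}
\emph{Proof.} Let $F=\Phi^{(j)}$. This function is bounded, and its derivatives have Gaussian tails. The quantity $y^2\partial_z^jq(z,y)$ is the remainder of the second order Taylor expansion of $F(z-y)$ at $z$.

For $|y|\le1$, both claims follow from Taylor's formula. For $1<|y|\le|z|/2$,
\[
|\partial_z^jq(z,y)|\le\sup_{|x|\ge|z|/2}|F''(x)|\le c\,g(z).
\]
For $|y|>\max\{1,|z|/2\}$,
\[
|\partial_z^jq(z,y)|\le2\|F\|_\infty y^{-2}+|F'(z)|+|F''(z)|\le c\,|y|^\alpha g(z),
\]
because $1+|z|\le3|y|$. \qed

\begin{lemma}\label{A2}
For $0<r\le S$,
\begin{equation}\label{conv}
\int g(z)\,g\Big(\frac{u-rz}{S}\Big)dz\le c\,g\Big(\frac uS\Big).
\end{equation}
For $t\ge0$, $r>0$ and $T=t+r^2$,
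\begin{equation}\label{gauss}
\E\Big[g\Big(\frac{u-B_t}{r}\Big)\Big]\le c\,\frac r{\sqrt T}\,g\Big(\frac u{\sqrt T}\Big).
\end{equation}
If $|G|\le g$ and $\int|zG(z)|dz\le1$, then for $0<r\le1$,
\begin{equation}\label{expand}
\E\Big[G\Big(\frac{u-B_{1-r^2}}{r}\Big)\Big]=r\,\varphi(u)\int G+O(r^2g(u)).
\end{equation}
\end{lemma}
\emph{Proof.} Inequality (\ref{conv}) is clear if $|u|\le S$, so let $|u|>S$. The set $\{|rz|\le|u|/2\}$ contributes at most $c\,g(u/S)$. On its complement $g(z)\le c\,(r/|u|)^{2+\alpha}$, so the complement contributes at most $c\,(S/r)(r/|u|)^{2+\alpha}\le c\,g(u/S)$.

If $t\le r^2$, then (\ref{gauss}) follows from (\ref{peetre}). Otherwise its left side equals $r\int g(z)p_t(u-rz)dz$, and $p_t(x)\le c\,T^{-1/2}g(x/\sqrt T)$. So (\ref{conv}) applies.

For $r>\frac12$, (\ref{expand}) follows from (\ref{gauss}). For $r\le\frac12$, its error term equals
\[
r\int G(z)\big(p_{1-r^2}(u-rz)-\varphi(u)\big)dz .
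\]
When $|z|\le1/r$, the bracket is $O(r(1+|z|)g(u))$ by the mean value theorem. When $|z|>1/r$, the bracket is $O(g(u-rz)+g(u))$ and $|G(z)|\le c\,r^2g(rz)$. Using (\ref{conv}) for the second range, we see that both ranges contribute $O(r^2g(u))$. \qed

\end{document}
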